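\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Dd}{\mathrm d}
\newcommand{\Hh}{\mathrm H}
\newcommand{\Or}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sh}{\mathcal S}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\aut}{\mathrm{aut}_\partial}
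\newcommand{\Baut}{\mathrm{Baut}_\partial}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{The space of differential Poincar\'e duality models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The known existence and uniqueness theorems for differential Poincar\'e
duality models describe the path components of the category of these models.
We determine its entire homotopy type for 1-connected algebras of degree
$n\ge7$ with $\Hh^2=0$. It is the moduli space of Poincar\'e structures on
commutative algebras in which products of $\lfloor n/2\rfloor$ elements vanish.
It follows that the space of models of an $(r-1)$-connected closed manifold is
$((\lfloor n/2\rfloor+1)r-n-2)$-connected. This bound is sharp, so models are
in general not unique up to contractible choice. The main step is the
construction of strict Poincar\'e duality models for diagrams indexed by
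arbitrary finite posets.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Lambrechts and Stanley~\cite{LS} showed that every simply connected closed
manifold has a rational model satisfying Poincar\'e duality on chain level,
and they asked to what extent it is unique. Their uniqueness theorem was freed
from its extra hypotheses by H\'ajek~\cite{H1,H2}: two weakly equivalent
1-connected models always map to a common connected one. These results compare
two models by one zig-zag. They do not say which equivalences are realized by
zig-zags, when two zig-zags agree, or whether models can be chosen coherently
in a family. All of these are questions about the homotopy type of the category
of models, which we determine here for 2-connected manifolds.

Fix a field $\K$ of characteristic zero and an integer $n\ge7$, and put
$m\coloneqq\lfloor n/2\rfloor$. We use the terminology of~\cite{H2}. Thus an
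\emph{oriented PDGA} is a non-negatively graded unital CDGA $V$ with a chain map
$\Or\colon V\to\K[-n]$ for which the pairing $\la v,w\ra=\Or(vw)$ is perfect on
cohomology. It is a \emph{dPD algebra} if the pairing is perfect on $V$, and it
is \emph{1-connected} if $V^0=\K$ and $V^1=0$. All morphisms of oriented PDGAs
preserve~$\Or$. Let $\DD$ be the category of 1-connected dPD algebras with
$\Hh^2=0$ and their quasi-isomorphisms, and let $|\DD|$ be its classifying space.

For a closed oriented $n$-manifold $M$, let $M^\circ$ be the complement of an
open disc, and let $\aut(M^\circ_\Q)$ be the monoid of self-equivalences of its
rationalization under the boundary sphere. For $\K=\Q$, let
$\DD(M)\subset\DD$ be the full subcategory of models of~$M$.

\begin{theorem}\label{Thm:Range}
Let $M$ be an $(r-1)$-connected closed oriented $n$-manifold with $r\ge3$, and
put $c\coloneqq(m+1)r-n$. The natural map
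\[
 |\DD(M)|\longrightarrow\Baut(M^\circ_\Q)
\]
is $(c-1)$-connected. For $M=\mathbb HP^2$ it is not $c$-connected.
\end{theorem}

The homotopy fiber of this map is the \emph{space of dPD models} of $M$. The
theorem says that it is $(c-2)$-connected, and $c-2\ge m$. Existence of a model
and uniqueness up to zig-zag say that this space is nonempty and that
$|\DD(M)|$ is connected. The next case is the following.

\begin{corollary}
Every class in $\pi_0\aut(M^\circ_\Q)$ is induced by a closed zig-zag in
$\DD(M)$ based at any given model. Two such zig-zags induce the same class if
and only if they are related by composing adjacent arrows and cancelling arrows
against their reverses.
\end{corollary}

\begin{proof}
Closed zig-zags modulo these relations form $\pi_1|\DD(M)|$, and $c-1>1$.
\end{proof}

Beyond this range the only obstruction is nilpotency. A
\emph{$p$-nilpotent algebra} is a $\Z$-graded non-unital CDGA in which all
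products of $p$ elements vanish; for $p=\infty$ there is no condition. These
algebras form a model category with quasi-isomorphisms as weak equivalences and
surjections as fibrations~\cite{Hinich}. Following Getzler and
Kapranov~\cite{GK}, let $\Gamma B$ be the quotient of $B\otimes B$ by graded
symmetry and the relation $xy\otimes z=x\otimes yz$. Chain maps
$\Gamma B\to\K[-n]$ are then the invariant pairings on $B$. Write $\LL_p\Gamma$
for the left derived functor on $p$-nilpotent algebras. Let $\MM_p$ be the
$\infty$-groupoid of pairs $(B,\Or)$ such that
\begin{itemize}
\item $B$ is $p$-nilpotent, with finite-dimensional cohomology concentrated in
degrees $3,\dots,n-3$;
\item $\Or\colon\LL_p\Gamma B\to\K[-n]$ induces a perfect pairing on $\Hh(B)$.
\end{itemize}
Over $\Q$, the space $\Baut(M^\circ_\Q)$ is a component of $\MM_\infty$; see
Lemma~\ref{Lem:Spaces}. For $V\in\DD$, the algebra $\bar V\coloneqq V^{>0}/V^n$
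lives in degrees $2,\dots,n-2$, so it is $m$-nilpotent.

\begin{theorem}\label{Thm:Moduli}
The assignment $V\mapsto\bar V$ induces a homotopy equivalence
$|\DD|\simeq\MM_m$.
\end{theorem}

Both theorems rest on a strictification result for diagrams. Call an oriented
PDGA $V$ \emph{short} if it is finite-dimensional and 1-connected, and
\[
 \Hh^2(V)=0,\qquad V^{n-1}=0,\qquad V^{>n}=0,\qquad
 \Or\colon V^n\xrightarrow{\ \cong\ }\K.
\]
The objects of $\DD$ are the short PDGAs whose pairing is nondegenerate.

\begin{theorem}\label{Thm:Diagrams}
Let $R$ be a diagram of short PDGAs indexed by a finite poset. There are a
diagram $P$ of 1-connected dPD algebras, a diagram $R'$ of short PDGAs, and
quasi-isomorphisms of diagrams
\[
 P\longrightarrow R'\longleftarrow R,
\]
such that $R'_i$ is a dPD algebra whenever $R_i$ is.
\end{theorem}

The maps within $R$ need not be quasi-isomorphisms. The constructions
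of~\cite{LS,H1,H2} pass to a nondegenerate \emph{quotient}, which is not
functorial. We look for nondegenerate \emph{subalgebras} instead. We define a
functorial enlargement $V\subset\Sigma V$ that preserves dPD algebras, and we
move a free algebra $X$ into general position inside $\Sigma X$. The key point,
Proposition~\ref{Prop:Key}, is that after two such moves the image of $X$ lies
in a dPD subalgebra. This subalgebra is not natural. However, it can be
inserted at a different stage of the tower $X\to\Sigma X\to\Sigma^2X\to\cdots$
for each height in the poset, and then no naturality is needed.

Several ingredients have predecessors. Lemma~\ref{Lem:Balanced} adapts
H\'ajek's middle-degree extension~\cite[Proposition~2.1]{H2}. The functor
$\Sigma$ is built from the square-zero extension of an algebra by its dual,
studied in~\cite{MSZ}. The general position argument was suggested by Djament's
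comparison of degenerate and nondegenerate hermitian spaces~\cite{Djament},
which follows Scorichenko. The use of the tower is an unstable version of the
ghost lemma; see~\cite{Christensen}. Duality up to homotopy is better
understood than strict duality. Hamilton and Lazarev~\cite{HL} lift minimal
$C_\infty$-structures and their morphisms to cyclic ones, and Berglund and
Madsen~\cite{BM} give Lie models for $\Baut$. Naef and Willwacher~\cite{NW} note
the lack of naturality in~\cite{LS} and construct natural homotopy Frobenius
structures for parallelized manifolds.

Example~\ref{Ex:HP} proves the last assertion of Theorem~\ref{Thm:Range}.
Example~\ref{Ex:H2} shows that, for 1-connected algebras, the hypothesis
$\Hh^2=0$ is needed already for path components. When $\Hh^2\ne0$ one has to
admit elements of degree one, as in~\cite{H2}. We do not determine the homotopy
type of that larger category; see Remark~\ref{Rem:DegreeOne}.

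\section{Nondegenerate subalgebras of a stabilization}\label{Sec:Key}

Put $\ell\coloneqq n-m-1$. Thus $\ell=m$ for odd $n$ and $\ell=m-1$ for even
$n$, and $3\le\ell\le m<n-3$. The notation $Y^{\le k}$ always means the quotient
$Y/Y^{>k}$.

Call a 1-connected CDGA \emph{truncated} if it vanishes above degree $n-2$. Call
it \emph{free} if it is isomorphic as a graded algebra to
$(\Lambda U)^{\le n-2}$ with $\dim U<\infty$. We write $Q(Y)$ for the complex of
indecomposables of $Y$. In a short PDGA $V$, let $\omega\in V^n$ be the element
with $\Or(\omega)=1$. Then $V$ is determined by the truncated algebra
$V^\circ\coloneqq V/\K\omega$ and the pairing on its augmentation ideal
$\bar V$. In particular, by pulling back the pairing, any quasi-isomorphism
from a finite-dimensional truncated algebra to $V^\circ$ comes from a
quasi-isomorphism of short PDGAs.

Let $X$ be a diagram of truncated algebras over a finite poset $I$. Consider
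the following two moves at an element $a\in I$. Each is applied to all $X_i$
with $i\ge a$.
\begin{itemize}
\item[(G)] Freely adjoin a generator $u$ with $2\le|u|\le n-2$, where $\Dd u$ is
a given cocycle of $X_a$, and truncate above degree $n-2$.
\item[(R)] Divide by the ideal generated by a given cocycle in $X_a^2$.
\end{itemize}
A diagram is \emph{cellular} if it arises from the constant diagram $\K$ by
finitely many moves. Each $X_i$ is then free. For $k\ge3$, a basis of
$Q(X_i)^k$ is given by the generators of degree $k$ adjoined at elements
$a\le i$.

\begin{lemma}\label{Lem:Cells}
\leavevmode
\begin{itemize}
\item[(a)] Let $Y$ be a diagram of truncated algebras with finite-dimensional
cohomology and $\Hh^2=0$. There is a quasi-isomorphism $X\to Y$ with $X$
cellular. If $I$ is a point, any map to $Y$ from a free algebra with $\Hh^2=0$
extends to a quasi-isomorphism by finitely many moves \textup{(G)}.
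\item[(b)] A composite of moves has the left lifting property with respect to
objectwise surjective quasi-isomorphisms of diagrams of truncated algebras.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), treat the elements $a$ in an order refining that of $I$. Cocycles in
$X_a^2$ map to zero in $Y_a$, and we remove them by (R). Then, for
$k=2,\dots,n-2$, adjoin closed generators of degree $k$ to make
$\Hh^k(X_a)\to\Hh^k(Y_a)$ surjective, and further generators of degree $k$ to
kill the kernel on $\Hh^{k+1}$. Since there are no elements of degree one, the
new generators create nothing in degree $k+1$. So finitely many suffice.

For (b), it is enough to consider one move. For (G), lift the image of $u$
arbitrarily at $a$. The defect in the equation for $\Dd u$ is a cocycle in the
acyclic kernel, so it can be corrected. For (R), observe that the kernel is
acyclic and vanishes below degree two, so it has no nonzero cocycles of degree
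two.
\end{proof}

We now construct the stabilization. Let $W$ be a finite-dimensional graded
vector space in degrees $2,\dots,n-3$, and put
$\Lambda\coloneqq\Lambda(W\oplus\Dd W)$. Let $\tau$ be a closed variable of
degree $0$ and \emph{weight} $1$. For $0\le k\le\ell$ set
\[
 S_k\coloneqq\Lambda^{\le n-2-k}\tau^k\oplus T_k.
\]
Here $T_k$ has weight $k$ and degree $n-3-k$, and $\Dd$ maps it isomorphically
onto a complement of the boundaries in $\Lambda^{n-2-k}\tau^k$. For $k=0$ we
choose this complement to consist of decomposables, which is possible since
$W^{n-2}=0$. The sum $S_{\le\ell}\coloneqq\bigoplus_{k\le\ell}S_k$ is a CDGA.
Its product is that of $\Lambda[\tau]$, with terms outside the indicated range
set to zero, and the $T_k$ are annihilated by the augmentation ideal. We have
\[
 S_{\le\ell}=\K[\tau]/(\tau^{\ell+1})\oplus J
\]
for an acyclic ideal $J$. Put $\tilde S\coloneqq\K[\tau]/(\tau^{n+1})\oplus J$,
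an algebra with quotient $S_{\le\ell}$.

In the dual module $S_{\le\ell}^*$, give $S_k^*$ the weight $n-k$, and let
$(\tau^k)^*$ be the functional that is dual to $\tau^k$ and vanishes on $J$. In
the square-zero extension $\tilde S\ltimes S_{\le\ell}^*$, the elements
$\tau^{n-k}-(\tau^k)^*$ with $k\le\ell$ are closed. They are annihilated by $J$
and by $S_{\le\ell}^*$, and their span is stable under $\tau$. Let $S$ be the
quotient by this ideal. Its weight spaces are
\[
 S_k\quad(k\le\ell),\qquad \K\tau^k\quad(\ell<k\le m),\qquad
 S_{n-k}^*\quad(m<k\le n).
\]
Evaluation at $1$ is a functional on $S_n=S_0^*$ which makes all pairings
$S_k\times S_{n-k}\to\K$ perfect. Moreover,
$S=\K[\tau]/(\tau^{n+1})\oplus J\oplus J^*$ as a complex of $\K[\tau]$-modules.

For a short PDGA $V$ define
\[
 \Sigma_WV\coloneqq\bigoplus_{k=0}^nV^k\otimes S_k,\qquad
 \Dd(v\otimes s)\coloneqq\Dd v\otimes\tau s+(-1)^{|v|}v\otimes\Dd s,
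\]
with the degree and product of the tensor product. The orientation is the
product of the two functionals on $V^n\otimes S_n$. The map
$v\mapsto v\otimes\tau^{|v|}$ embeds $V$. Its complement, formed with
$J\oplus J^*$, lies in degrees $2,\dots,n-2$ and is acyclic, as one sees by
filtering by weight. Consequently:
\begin{itemize}
\item $\Sigma_W$ is an endofunctor of short PDGAs, and $V\to\Sigma_WV$ is a
natural quasi-isomorphism;
\item if $V$ is a dPD algebra, then so is $\Sigma_WV$;
\item the subalgebra $\tilde\Sigma_WV\coloneqq\bigoplus_kV^k\otimes\tilde S_k$
has a natural orientation-preserving retraction $\pi$ onto $V$.
\end{itemize}
A map $v\colon X\to\Sigma_WV$ \emph{lies over} $\phi\colon X\to V$ if it takes
values in $\tilde\Sigma_WV$ and $\pi v=\phi$.

Let $Y$ be free, and let $v$ be a map from $Y$ to $(\Sigma_WV)^\circ$, or to a
quotient of it by an ideal of positive weight. Its weight-zero component is an
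algebra map $v_0\colon Y\to S_0$. The linear part of $v_0$ is a chain map
$Q(Y)\to W\oplus\Dd W$. Such chain maps correspond bijectively to their
components $\kappa\colon Q(Y)\to\Dd W$, by the formula
$u\mapsto\kappa(u)+\Dd^{-1}\kappa(\Dd u)$. We call $v$ \emph{generic} if
$\kappa$ is injective in degrees $\ge3$.

Suppose that $v$ is generic and $\Hh^2(Y)=0$. Then $\Dd$ is injective on
$Q(Y)^2=Y^2$, with values in $Q(Y)^3=Y^3$. Hence the linear part is injective in
every degree. So, modulo $T_0$, the map $v_0$ sends free generators of $Y$ to
part of a free generating set of $\Lambda^{\le n-2}$. In particular $v_0$ is
injective. Below, ``for large $W$'' means that each $\dim W^k$, for
$2\le k\le n-3$, exceeds some bound.

\begin{lemma}\label{Lem:Generic}
Let $X$ be a diagram of short PDGAs with $X^\circ$ cellular. For large $W$ there
is a quasi-isomorphism of diagrams $\delta\colon X\to\Sigma_WX$ over the
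identity such that every $\delta_i$ is generic.
\end{lemma}

\begin{proof}
For $k\ge3$, each $Q(X_i^\circ)^k$ injects into $\colim_IQ(X^\circ)^k$. Embed
this colimit in $\Dd W^{k-1}$. We obtain a natural chain map
$Q(X^\circ)\to W\oplus\Dd W$, and hence a section
$X^\circ\to X^\circ\ltimes(W\oplus\Dd W)$, where $W\oplus\Dd W$ is a trivial
module. By Lemma~\ref{Lem:Cells}(b), it lifts along the surjective
quasi-isomorphism
\[
 (\tilde\Sigma_WX)^\circ\longrightarrow X^\circ\ltimes(W\oplus\Dd W).
\]
The lift preserves the pairing, since the pairing on $\tilde\Sigma_WX$ is pulled
back along $\pi$.
\end{proof}

Write $\BB^k(R)\coloneqq\Dd R^{k-1}$. Call a short PDGA $R$ \emph{balanced} if
the form
\[
 \beta\colon\BB^{\ell+1}(R)\times\BB^{m+1}(R)\longrightarrow\K,\qquad
 \beta(b,\Dd y)\coloneqq\la b,y\ra,
\]
is perfect. We need two consequences of this condition.
\begin{itemize}
\item[(B1)] The pairing induces a quasi-isomorphism
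$R^{\le\ell}\to(R^{>m})^*[-n]$.
\item[(B2)] If $n$ is even, the pairing on $R^m$ is nondegenerate.
\end{itemize}
Below degree $\ell$, (B1) is Poincar\'e duality for $\Hh(R)$. In degree $\ell$,
the space $\Hh^\ell(R^{\le\ell})$ is an extension of $\BB^{\ell+1}$ by
$\Hh^\ell(R)$, and $\Hh^{m+1}(R^{>m})$ is an extension of $\Hh^{m+1}(R)$ by
$\BB^{m+1}$. Their pairing is triangular with perfect diagonal blocks. For (B2),
argue in the same way with the filtration $\BB^m\subset(\ker\Dd)^m\subset R^m$.

\begin{lemma}\label{Lem:Balanced}
Let $X$ be short with $X^\circ$ free. Every generic quasi-isomorphism
$v\colon X\to\Sigma_WX$ factors into quasi-isomorphisms $X\to R\to\Sigma_WX$
with $R$ balanced.
\end{lemma}

\begin{proof}
The subspace $\omega\otimes S_n\subset\Sigma_WX$ is a subcomplex with square
zero, and $\la\omega\otimes f,v(x)\ra=\pm f(v_0x)$. Since $v_0$ is injective, we
can choose, for $k\in\{\ell,m\}$, a subspace $U^k\subset\omega\otimes S_n$ of
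degree $k$ that pairs perfectly with $v(\BB^{n-k}(X))$. The resulting map
\[
 \bigl(X^\circ\otimes\Lambda(U\oplus\Dd U)\bigr)^{\le n-2}
 \longrightarrow(\Sigma_WX)^\circ
\]
is an isomorphism on cohomology below degree $n-2$, and the target has
$\Hh^{n-2}=0$. Adjoin generators of degree $n-3$ to make it a quasi-isomorphism,
and pull back the pairing. This defines $R$.

Since $n-3>m$ and $\ell+2>m$, we have $R^k=X^k\oplus U^k\oplus\Dd U^{k-1}$ for
$k\le m$. Hence
\[
 \BB^{\ell+1}(R)=\BB^{\ell+1}(X)\oplus\Dd U^\ell,\qquad
 \BB^{m+1}(R)=\BB^{m+1}(X)\oplus\Dd U^m.
\]
The form $\beta$ vanishes on $\Dd U^\ell\times\Dd U^m$. It is perfect on the two
mixed blocks by the choice of $U$. So it is perfect.
\end{proof}

\begin{proposition}\label{Prop:Key}
Let $\phi\colon X\to R$ be a quasi-isomorphism of short PDGAs, with $X^\circ$
free and $R$ balanced. For large $W$, every generic map
$v\colon X\to\Sigma_WR$ over $\phi$ takes values in a dPD subalgebra
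$A\subset\Sigma_WR$ whose inclusion is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Put $L\coloneqq R^{\le\ell}$. By Lemma~\ref{Lem:Cells}(a), the map
$X^\circ\to L$ extends to a quasi-isomorphism $N\to L$, where $N$ is obtained
from $X^\circ$ by moves (G). We require $\dim W^{k-1}\ge\dim Q(N)^k$ for
$3\le k\le n-2$. Let $\fa\supset\fb$ be the ideals of $\Sigma_WR$ of weights
$>\ell$ and $>m$, respectively, and put $G\coloneqq\Sigma_WR/\fa$.

\smallskip\noindent\emph{Step 1: embedding $N$.}
Extend the component $\kappa$ of $v$ from $Q(X^\circ)$ to $Q(N)$, injectively in
degrees $\ge3$. Together with $N\to L$, this defines a map
$N\to L\ltimes(W\oplus\Dd W)$. Lift it along the surjective quasi-isomorphism
$G\to L\ltimes(W\oplus\Dd W)$, extending the map $X^\circ\to G$ induced by~$v$.
The lift $N\to G$ is a generic quasi-isomorphism, hence injective. We regard $N$
as a subalgebra of $G$. Its preimage $\tilde A\subset\Sigma_WR$ contains $v(X)$
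and~$\fa$.

\smallskip\noindent\emph{Step 2: a free acyclic module.}
Put $Y\coloneqq(R^{>m})^*[-n]$, so that $Y^0=\K\Or$ and $Y^1=0$. Consider the
$G$-module
\[
 F\coloneqq\fb^*[-n]=\bigoplus_{k\le\ell}Y^k\otimes S_k.
\]
The pairing induces the module map $G\to F$, $g\mapsto g\Or$. By (B1) it is a
quasi-isomorphism, because $L\subset G$ and $Y\subset F$ have acyclic
complements.

Call a graded $N$-module \emph{free} if it has the form $(N\otimes Z)^{\le n-2}$.
Complete the images under $v_0$ of the generators of $N$ to a free generating
set of $\Lambda^{\le n-2}$ by a space $Z_0$. Then $F$ is free on the elements of
$Y\otimes\Lambda Z_0$ of degree $\le n-2$ together with
$\bigoplus_kY^k\otimes T_k$. Indeed, the latter space lies in degree $n-3$ and
is annihilated by $N^{>0}$. Modulo this space, the claim can be checked on the
associated graded of the weight filtration, where $N$ acts through $v_0$. One of
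the basis elements is $\Or$. Therefore $N\to F$ is injective, and
\[
 C\coloneqq F/N\Or
\]
is free and acyclic.

Choose a basis of $C$ adapted to the differential of $C/N^{>0}C$. It consists of
pairs $g,\Dd g$ and of elements $z$ with $\Dd z\in N^{>0}C$, and the elements
$z$ give a basis of $\Hh(C/N^{>0}C)$. We claim that
\begin{equation}\label{Eq:High}
 |z|\ge m\quad\text{for every }z.
\end{equation}
The submodule $C_0$ generated by the pairs is the truncation of a contractible
module, so it is acyclic in degrees $\le n-3$. If $z$ has least degree, then
$\Dd z\in C_0$. If moreover $|z|<m$, then $\Dd z=\Dd y$ for some $y\in C_0$. The
cocycle $z-y$ is exact in $C$ but has nonzero class in $\Hh(C/N^{>0}C)$. This
contradiction proves~\eqref{Eq:High}.

\smallskip\noindent\emph{Step 3: splitting the ideal $\fa$.}
Put $F'\coloneqq\fa^*[-n]$, and let $N'\subset F'$ be the image of $\tilde A$
under the pairing. For odd $n$ we have $F'=F$ and $N'=N\Or$. For even $n$, the
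kernel of $F'\to F$ is the dual of $R^m\otimes\tau^m$, and it lies in $N'$ by
(B2). In both cases we obtain an exact sequence of dg $\tilde A$-modules
\begin{equation}\label{Eq:Split}
 0\longrightarrow N'\longrightarrow F'\longrightarrow C\longrightarrow0,
 \qquad \Hh^k(N')=0\quad(k>m).
\end{equation}
Since $\fa\cdot\fa\subset\K\omega$, the ideal $\fa$ annihilates $F'^{>0}$. Thus
$F'^{>0}$ is an $N$-module in degrees $\le n-2$, and it surjects onto $C$.

We construct an $N$-linear chain section $\sigma\colon C\to F'^{>0}$. Lift each
$g$ arbitrarily and put $\sigma(\Dd g)\coloneqq\Dd\sigma(g)$. Treat the elements
$z$ by increasing degree, so that $\sigma(\Dd z)$ is already defined. For any
lift $\tilde z$, the element $\Dd\tilde z-\sigma(\Dd z)$ is a cocycle of $N'$.
Its degree exceeds $m$ by~\eqref{Eq:High}, so it is exact and $\tilde z$ can be
corrected. Hence~\eqref{Eq:Split} splits. Dually,
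\[
 \fa=\mathfrak k\oplus\mathfrak i,\qquad
 \mathfrak k\coloneqq N'^\perp,\qquad
 \mathfrak i\coloneqq\sigma(C)^\perp,
\]
as dg ideals of $\tilde A$. Here $\mathfrak k\cong C^*[-n]$ is acyclic, and
$\omega\in\mathfrak i$.

The ideal $\mathfrak k$ is the radical of the pairing on $\tilde A$. Indeed, an
element of the radical is orthogonal to $\fb$, so it lies in $\fa$ by the
injectivity of $N\to F$. By definition, $\mathfrak k$ consists of the elements
of $\fa$ orthogonal to $\tilde A$.

\smallskip\noindent\emph{Step 4: splitting the algebra.}
The map $\tilde A/\mathfrak i\to N$ is a surjection of truncated algebras with
acyclic kernel $\mathfrak k$. The map $v$ gives a section over $X^\circ$. By
Lemma~\ref{Lem:Cells}(b), it extends to a section
$s\colon N\to\tilde A/\mathfrak i$. Let $A\subset\tilde A$ be the preimage of
$s(N)$. This is a sub-CDGA containing $v(X)$, and $\tilde A=A\oplus\mathfrak k$.
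Hence the pairing on $A$ is nondegenerate.

The map $\Hh(A)\to\Hh(\Sigma_WR)$ is injective because it preserves a perfect
pairing. It is surjective because the quasi-isomorphism $v$ factors through $A$.
\end{proof}

\begin{remark}\label{Rem:DegreeOne}
The proof uses that $N$ is finite-dimensional, free up to the top degree, and
has no cohomology there. In the presence of elements of degree one, a generator
that kills a top-degree class creates new top-degree classes, and the
construction in Lemma~\ref{Lem:Cells}(a) need not terminate. This is the reason
for working with 1-connected algebras.
\end{remark}

\section{Proof of strictification for diagrams}

Let $R$ be as in Theorem~\ref{Thm:Diagrams}, indexed by $I$. By
Lemma~\ref{Lem:Cells}(a), there is a quasi-isomorphism $X\to R$ of diagrams of
short PDGAs with $X^\circ$ cellular. Choose $\delta'\colon X\to\Sigma_{W'}X$ as
in Lemma~\ref{Lem:Generic}. For each $i\in I$ separately, use
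Lemma~\ref{Lem:Balanced} to factor $\delta'_i$ as
\[
 X_i\xrightarrow{\ \phi_i\ }Z_i\longrightarrow\Sigma_{W'}X_i
\]
with $Z_i$ balanced. Next choose $W$ large enough for Lemma~\ref{Lem:Generic}
and for Proposition~\ref{Prop:Key} applied to all the $\phi_i$. Let
$\delta''\colon X\to\Sigma_WX$ be the resulting generic map, and put
\[
 \Sigma\coloneqq\Sigma_W\Sigma_{W'},\qquad
 \delta\coloneqq\Sigma_W(\delta')\circ\delta''\colon X\longrightarrow\Sigma X.
\]
The map $\Sigma_W(\phi_i)\circ\delta''_i\colon X_i\to\Sigma_WZ_i$ is generic and
lies over $\phi_i$. By Proposition~\ref{Prop:Key}, each $\delta_i$ therefore
factors into quasi-isomorphisms
\[
 X_i\longrightarrow A_i\longrightarrow\Sigma X_i,\qquad A_i\in\DD.
\]
The $A_i$ need not form a diagram.

Consider the tower of diagrams
\[
 X\xrightarrow{\ \delta\ }\Sigma X\xrightarrow{\ \Sigma\delta\ }\Sigma^2X
 \xrightarrow{\ \Sigma^2\delta\ }\cdots.
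\]
At $i$, its $k$-th map factors through the dPD algebra $\Sigma^kA_i$. Choose a
strictly increasing function $h\colon I\to\{0,\dots,e-1\}$, and put
$P_i\coloneqq\Sigma^{h(i)}A_i$. For $i<j$, define $P_i\to P_j$ as the composite
\[
 P_i\longrightarrow\Sigma^{h(i)+1}X_i\longrightarrow\Sigma^{h(j)}X_j
 \longrightarrow P_j.
\]
The middle arrow is given by the tower and by $X_i\to X_j$. The composite
$\Sigma^{h(j)}X_j\to P_j\to\Sigma^{h(j)+1}X_j$ is the map of the tower. It
follows that $P$ is a diagram, and that the maps
$P_i\to\Sigma^{h(i)+1}X_i\to\Sigma^eX_i$ are natural. We obtain
quasi-isomorphisms of diagrams
\[
 P\longrightarrow\Sigma^eX\longrightarrow\Sigma^eR\longleftarrow R.
\]
Since $\Sigma$ preserves dPD algebras, $R'\coloneqq\Sigma^eR$ has the required
property. This proves Theorem~\ref{Thm:Diagrams}.\qed

\medskip
Let $\Sh$ be the category of short PDGAs and quasi-isomorphisms.

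\begin{corollary}\label{Cor:Short}
The inclusion $|\DD|\to|\Sh|$ is a homotopy equivalence.
\end{corollary}

\begin{proof}
By simplicial approximation~\cite{Kan}, any map
$(D^k,S^{k-1})\to(|\Sh|,|\DD|)$ is homotopic to one induced by a diagram $R$ on
the face poset of a triangulation of $D^k$, with $R_i\in\DD$ on boundary
simplices. The natural transformations $P\to R'\leftarrow R$ give a homotopy of
maps of pairs to a map into $|\DD|$.
\end{proof}

\section{Proof of the moduli description}\label{Sec:Moduli}

We first note that $\Gamma$ takes the free $p$-nilpotent algebra on $U$ to
\begin{equation}\label{Eq:Gamma}
 \bigoplus_{2\le k\le p}\Lambda^kU,
\end{equation}
where $\Lambda^k$ denotes word length $k$. Indeed, the defining relations move
letters between the two tensor factors. A word with more than $p$ letters can be
rewritten with $p$ letters in the first factor, so it vanishes.

Let $I$ be the face poset of a finite simplicial complex. For $a\in I$, let
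$\K_a$ be the diagram of vector spaces that equals $\K$ on $I_{\ge a}$ and
vanishes elsewhere. The projective diagrams are the direct sums of the $\K_a$.
Call a diagram \emph{locally projective} if it is projective on each
$I_{\ge a}$. We use three elementary facts.
\begin{itemize}
\item[(P1)] The product $\K_a\otimes\K_b$ is $\K_{a\cup b}$ or zero. Hence a
tensor product of locally projective diagrams is locally projective, and it is
projective if one factor is.
\item[(P2)] If $0\to Z\to P^0\to P^1\to\cdots$ is exact and the $P^k$ are
projective, then $Z$ and all the images are projective. This holds because
diagrams over a finite poset have finite global dimension.
\item[(P3)] A projective diagram restricts to a projective diagram on any
downward closed subset, and every map out of the restriction extends.
\end{itemize}

Theorem~\ref{Thm:Moduli} follows from Corollary~\ref{Cor:Short} and the next
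statement.

\begin{proposition}
The map $|\Sh|\to\MM_m$, $V\mapsto\bar V$, is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
Let $I$ be the face poset of a triangulated disc, and let $I'$ be that of its
boundary. Suppose we are given a diagram $R\colon I'\to\Sh$ and an extension
over $|I|$ of the induced map $|I'|\to\MM_m$. We must lift the extension to
$|\Sh|$, up to a homotopy that stays in $|\Sh|$ on the boundary.

Homotopy coherent diagrams in a combinatorial model category are presented by
strict diagrams~\cite[Proposition~1.3.4.25]{Lurie}. So the extension is
represented by:
\begin{itemize}
\item a cell complex $\hat B$ in the projective model structure on $I$-diagrams
of $m$-nilpotent algebras, all of whose maps are quasi-isomorphisms;
\item a quasi-isomorphism $\hat B|_{I'}\to\bar R$;
\item a derived map of diagrams $\Or\colon\Gamma\hat B\to\K[-n]$, with a
homotopy over $I'$ to the pairing pulled back from $R$.
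\end{itemize}
Each $\hat B_i$ is free as a graded $m$-nilpotent algebra. The complex $\hat U$
of indecomposables of $\hat B$ is degreewise projective.

\smallskip\noindent\emph{Step 1: low degrees.}
An algebra with cohomology in degrees $\ge3$ has a cofibrant model generated in
degrees $\ge3$. Hence $\Hh^{\le2}(\hat U_i)=0$. We may therefore choose the
generators of $\hat B_i$ so that those of degree $\le1$, together with some of
degree $2$, form pairs $g,\Dd g$. These pairs generate the same ideal as
$\hat B_i^{\le1}$ and $\Dd\hat B_i^1$, so this ideal is natural in $i$.

Let $B$ be the quotient diagram. Each $B_i$ is free on a space $U_i$ in degrees
$\ge2$. We have $U^k=\hat U^k$ for $k\ge3$, and $\hat U\to U$ is a
quasi-isomorphism. Filtering by word length shows that $\hat B\to B$ and
$\Gamma\hat B\to\Gamma B$ are quasi-isomorphisms. The map to $\bar R$ factors
through $B|_{I'}$.

\smallskip\noindent\emph{Step 2: projectivity.}
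The map $\Dd\colon U^2\to U^3$ is injective. So on $I_{\ge a}$ the constant
complex $U_a$ injects into $U$. The quotient is acyclic, and it is projective in
degrees $\ge3$. By (P2), the diagrams $U^2$ and $U^3/\Dd U^2$ are projective on
$I_{\ge a}$, that is, they are locally projective.

A monomial of length $k$ and degree $>2k$ contains a generator of degree $\ge3$.
By (P1), the diagram $(\Lambda^kU)^j$ is therefore projective for $j>2k$. Using
\eqref{Eq:Gamma}, we conclude that
\begin{equation}\label{Eq:Proj}
 B^j\text{ is projective for }j\ge n-1,\qquad
 (\Gamma B)^j\text{ is projective for }j\ge n+1.
\end{equation}
This is where the order of nilpotency enters.

\smallskip\noindent\emph{Step 3: a strict pairing.}
Choose a projective resolution of $(\Gamma B)^{\le n}$ in degrees $\le n$, and
splice it with $(\Gamma B)^{\ge n+1}$. By~\eqref{Eq:Proj}, this gives a
projective resolution $\hat\Gamma\to\Gamma B$. It induces an isomorphism
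\[
 \hat\Gamma^{\ge n}/\Dd\hat\Gamma^{n-1}\cong
 (\Gamma B)^{\ge n}/\Dd(\Gamma B)^{n-1}.
\]
By (P3), we can represent $\Or$ by a chain map $\hat\Gamma\to\K[-n]$ that equals
the given pairing over $I'$. By the displayed isomorphism, this chain map
descends to $\Gamma B$. Thus $B$ carries a natural invariant pairing
representing $\Or$, and $B|_{I'}\to\bar R$ preserves it.

\smallskip\noindent\emph{Step 4: high degrees.}
The complex $B$ is exact in degrees $\ge n-2$. By~\eqref{Eq:Proj} and (P2), the
diagram $E\coloneqq\Dd B^{n-2}$ is projective. Choose a natural section
$E\to B^{n-2}$ of $\Dd$. Let $T$ be a copy of $E$ in degree $n-3$, and set
\[
 \bar X\coloneqq B^{\le n-2}\oplus T.
\]
Here $\Dd|_T$ is the section, and all products with $T$ vanish. Then
$B\to\bar X$ is a quasi-isomorphism of diagrams of algebras.

Write $T=\bigoplus_t\K_{a(t)}t$. If $a(t)\in I'$, send $t$ to a primitive in
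$R_{a(t)}$ of the image of $\Dd t$, which exists since $\Hh^{n-2}(R)=0$. This
defines a map $\bar X|_{I'}\to\bar R$.

The pairing descends to $B^{\le n-2}$ for degree reasons. To extend it to
$\bar X$, we need for each $t$ a natural functional $\la t,-\ra$ on
$\bar X^3=U^3$ over $I_{\ge a(t)}$. It must satisfy
$\la t,\Dd y\ra=\pm\la\Dd t,y\ra$ for $y\in U^2$, and it must be pulled back
from $R$ over $I'$. By Step~2, over $I_{\ge a(t)}$ the subdiagram
$\Dd U^2\cong U^2$ has a projective complement in $U^3$. The first condition
prescribes the functional on $\Dd U^2$, compatibly with the second. On the
complement we extend it from $I'$ by (P3). Invariance under products imposes no
condition, since $\bar X^3$ contains no decomposables.

Finally, apply Lemma~\ref{Lem:Cells}(a) to $\K\oplus\bar X$ and pull back the
pairing. This gives a diagram $X'\colon I\to\Sh$. The quasi-isomorphisms
$\hat B\to B\to\bar X\leftarrow\bar X'$ respect the Poincar\'e structures and,
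over $I'$, the maps to $\bar R$. So $X'$ is the required lift, and the map
$X'|_{I'}\to R$ provides the homotopy on the boundary.
\end{proof}

\section{Proof of uniqueness in a range}

Let $\K=\Q$. The map in Theorem~\ref{Thm:Range} is the composite
$|\DD|\to\MM_m\to\MM_\infty$, restricted to the component described in the next
lemma. We use Sullivan's equivalence between pointed simply connected rational
spaces of finite type and their reduced cochain algebras~\cite{BG}.

\begin{lemma}\label{Lem:Spaces}
The space $\Baut(M^\circ_\Q)$ is a component of $\MM_\infty$, and its preimage
in $|\DD|$ is $|\DD(M)|$.
\end{lemma}

\begin{proof}
For a cofibrant commutative algebra $B$, formula~\eqref{Eq:Gamma} gives an exact
sequence $0\to\Gamma B\to B\to Q(B)\to0$. If $\Hh^{\ge n-1}(B)=0$, the space of
chain maps $B\to\Q[1-n]$ is contractible. Hence
\[
 \Map(\Gamma B,\Q[-n])\simeq\Map(Q(B),\Q[1-n]).
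\]
The right side is the space of algebra maps from $B$ to the reduced cochains of
$S^{n-1}$. Thus a point of $\MM_\infty$ is a 2-connected rational space $Y$ with
homology in degrees $\le n-3$, together with a map $S^{n-1}\to Y$.

Explicitly, a pairing $\Or$ corresponds up to sign to the functional
$\xi=\Or\circ\Dd$ on $B^{n-1}$. The mapping cone $Y\cup D^n$ has the reduced
model $(B\oplus\Q\omega,\Dd-\xi\omega)$. So $\Or$ induces the cup product
pairing of the cone, and the cone associated with $V\in\DD$ has the model $V$.

The component of $(M^\circ_\Q,S^{n-1})$ is $\Baut(M^\circ_\Q)$ by definition.
Conversely, an oriented rational equivalence $Y\cup D^n\to M_\Q$ restricts, by
cellular approximation, to an equivalence $Y\to M^\circ_\Q$. It matches the
attaching maps because $\pi_n(M_\Q,M^\circ_\Q)=\Q$ is detected by the
orientation.
\end{proof}

By Theorem~\ref{Thm:Moduli}, it remains to show that the homotopy fiber $\Phi$
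of $\MM_m\to\MM_\infty$ over this component is $(c-2)$-connected. Forgetting the
Poincar\'e structures gives a fiber sequence
\[
 \Phi''\longrightarrow\Phi\longrightarrow\Phi'.
\]
Here $\Phi'$ is the space of $m$-nilpotent lifts of the reduced cochain algebra
of $M^\circ$. For such a lift $B$, the fiber $\Phi''$ is the space of
factorizations of the Poincar\'e structure through
$\LL_\infty\Gamma B\to\LL_m\Gamma B$.

Let $\Lambda^+U$ be the reduced minimal model of $M^\circ$. Then $U$ lies in
degrees $\ge r$, we have $U^r=\Hh^r(M^\circ)$, and the cohomology vanishes above
degree $n-r$. Dividing by the elements of degree $\ge n-1$ and by a complement
of the cocycles in degree $n-2$ gives an $m$-nilpotent model. So $\Phi'$ is
nonempty.

Let $B$ be any lift. The quasi-isomorphism $\Lambda^+U\to B$ factors through
\[
 B_0\coloneqq\Lambda^+U/\Lambda^{\ge m}U,
\]
which agrees with $\Lambda^+U$ below degree $mr$. Hence $B_0\to B$ is surjective
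on cohomology and bijective on $\Hh^{\le mr-2}$. We may therefore assume that
$B$ is obtained from $B_0$ by attaching a space $Z$ of $m$-nilpotent cells of
degrees $\ge mr-2$.

\smallskip\noindent\emph{The space $\Phi'$ is $(c-2)$-connected.}
Let $B'$ be another lift. Commutative algebra maps $\Lambda^+U\to B'$ are the
same as $m$-nilpotent maps $B_0\to B'$. So the space of paths from $B$ to $B'$
in $\Phi'$ is the space of extensions of a given map $B_0\to B'$ over $Z$. A
cell of degree $k$ has its obstruction in $\Hh^{k+1}(B')$ and contributes
$\Hh^{k-j}(B')$ to $\pi_j$. Since
\[
 k\ge mr-2=(n-r)+(c-2),
\]
the obstructions vanish, and so do the contributions for $j<c-2$. Thus all path
spaces of $\Phi'$ are $(c-3)$-connected.

\smallskip\noindent\emph{The space $\Phi''$ is $(c-3)$-connected.}
By~\eqref{Eq:Gamma}, the map $\LL_\infty\Gamma B\to\LL_m\Gamma B$ is
\[
 \Lambda^{\ge2}U\longrightarrow\bigoplus_{2\le k\le m}\Lambda^k(U\oplus Z).
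\]
Its kernel lies in degrees $\ge(m+1)r$. Its cokernel lies in degrees
$\ge(m+1)r-2=n+c-2$, and the part of lowest degree is $Z^{mr-2}\otimes U^r$.
Hence the cone has no cohomology below degree $n+c-2$, and its cohomology in
that degree is a subspace of $Z^{mr-2}\otimes U^r$. So $\Phi''$ is
$(c-3)$-connected, and $\pi_{c-2}\Phi''$ is a quotient of
$(Z^{mr-2}\otimes U^r)^*$.

\smallskip\noindent\emph{The boundary map
$\pi_{c-1}\Phi'\to\pi_{c-2}\Phi''$ is surjective.}
Represent a point of $\Phi''$ by a strict pairing on the cofibrant algebra $B$.
Take any linear map $\partial$ from $Z^{mr-2}$ to the cocycles in $B^{n-r}$.
Since $\Hh^{>n-r}(B)=0$, it extends to a closed derivation of $B$ of degree
$2-c$ that vanishes on $B_0$. Let $\sigma$ generate $\Hh^{c-2}(S^{c-2})$. The
map
\[
 \mathrm{id}+\sigma\partial\colon B\longrightarrow\Hh(S^{c-2})\otimes B
\]
is a family of self-equivalences under $B_0$, and so it defines an element of
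$\pi_{c-1}\Phi'$. Its boundary is obtained by pulling back the pairing along the
family. Up to sign, this boundary is the functional
\[
 z\otimes u\longmapsto\la\partial z,u\ra
 \qquad(z\in Z^{mr-2},\ u\in U^r).
\]
The pairing between $\Hh^{n-r}(B)$ and $\Hh^r(B)=U^r$ is perfect, so every
functional arises in this way.

\smallskip
The long exact homotopy sequence now shows that $\Phi$ is $(c-2)$-connected.
Together with Example~\ref{Ex:HP}, this proves Theorem~\ref{Thm:Range}.\qed

\section{Counterexamples}

\begin{example}[The space of models need not be contractible]\label{Ex:HP}
Let $M=\mathbb HP^2$. Then $n=8$, $r=m=4$ and $c=12$. We show that
\[
 \pi_{11}|\DD(M)|\ne0,\qquad\text{whereas}\qquad
 \pi_{11}\Baut(M^\circ_\Q)=0.
\]
We have $M^\circ\simeq S^4$, and the components of $\Omega^7S^4_\Q$ are
contractible. Hence the identity component of $\aut(M^\circ_\Q)$ is equivalent
to that of $\Omega^4S^4_\Q$, which is $K(\Q,3)$. The universal cover $Z$ of
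$\Baut(M^\circ_\Q)$ is therefore $K(\Q,4)$. It classifies oriented
$S^4_\Q$-fibrations with a section.

Let $x$ be the Thom class of the universal fibration, and define
$e\in\Hh^4(Z)$ by $x^2=ex$. The fiberwise one-point compactification of the
quaternionic Hopf line bundle over $S^4$ has $e\ne0$. So $\Hh(Z)=\Q[e]$.

Let $Z'\to|\DD(M)|$ be the pulled-back covering, and let $E'\to Z'$ be the
induced fibration. The relative cochain algebra of $(E',Z')$ is the homotopy
limit over $Z'$ of the reduced cochain algebras of the fibers. This diagram
lifts to $4$-nilpotent algebras, and the forgetful functor preserves homotopy
limits. Hence all fourfold products in $\Hh(E',Z')$ vanish. In particular
$e^3x=x^4=0$, and so $e^3=0$ in $\Hh^{12}(Z')$.

Thus $Z'\to Z$ is not injective on $\Hh^{12}$, and it cannot be $12$-connected.
It is $11$-connected, and $\pi_{11}Z=\pi_{12}Z=0$. It follows that
$\pi_{11}Z'\ne0$.
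\end{example}

\begin{example}[The hypothesis $\Hh^2=0$ is necessary]\label{Ex:H2}
This is a zig-zag version of the phenomenon in~\cite[Example~6.7]{H1}. Let
\[
 L\coloneqq\Lambda(x_2,y_3)^{\le4},\qquad \Dd y=x^2,\qquad
 H\coloneqq\K[x]/(x^2).
\]
The projection $L\to H$ is a quasi-isomorphism. For $n\ge7$, the square-zero
extensions
\[
 V\coloneqq H\ltimes H^*[-n],\qquad V'\coloneqq L\ltimes L^*[-n]
\]
are 1-connected dPD algebras, oriented by evaluation at $1$. They are weakly
equivalent through the quasi-isomorphisms
$V\leftarrow L\ltimes H^*[-n]\to V'$.

A quasi-isomorphism between 1-connected dPD algebras is injective, because it
preserves a nondegenerate pairing. It is also bijective on cocycles of degree
two, because there are no boundaries in that degree. So the property that every
cocycle of degree two has square zero is preserved in both directions. This
property holds in $V$ and fails in $V'$. Hence no zig-zag of quasi-isomorphisms
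of 1-connected dPD algebras connects $V$ and $V'$.
\end{example}

\end{document}
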